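\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title{Sporadic points on $X_0(N)$ without sieving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derickx and Najman determined the levels $N$ at which $X_0(N)$ has a sporadic CM point, and those at which it has any non-cuspidal sporadic point. We give a new proof of both classifications. A bound for the number of points over $\F_{p^2}$ replaces the computations with automorphism groups and quadratic forms, and arguments that can be followed by hand replace the Mordell--Weil sieves. In particular, we show that $X_0(144)$ has no non-cuspidal point of degree at most $5$ without determining $J_0(144)(\Q)$.
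\end{abstract}

\maketitle

\section{Introduction}

Curves in this paper are smooth, projective and geometrically integral. Curves, morphisms and divisors are defined over $\Q$ unless we say otherwise. For a curve $X$, let $\min\delta(X)$ be the least $d$ such that $X$ has infinitely many closed points of degree $d$. A closed point of smaller degree is called \emph{sporadic}.

A non-cuspidal point of $X_0(N)$ represents an elliptic curve with a cyclic isogeny of degree $N$. It is a \emph{CM point} if that curve has complex multiplication. The sporadic points of degree $1$ are known from the work of Mazur and Kenku \cite{Maz78,Ken}. Clark, Genao, Pollack and Saia \cite{CGPS} decided whether $X_0(N)$ has a sporadic CM point for all but $106$ levels. Derickx and Najman \cite{DN} settled those levels and also treated points without CM. Our purpose is to reprove their two theorems.

\begin{theorem}[Derickx--Najman]\label{thm:CM}
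There is a sporadic CM point on $X_0(N)$ exactly when $N$ lies outside the set
\begin{align*}
S_{CM}\coloneqq\{&1\text{--}10, 12, 13, 15\text{--}18, 20\text{--}26, 28\text{--}33, 35\text{--}37, 39\text{--}41, 46\text{--}50,\\
&53, 59\text{--}61, 65, 70\text{--}72, 79, 80, 83, 87, 89, 94, 96, 101, 131, 144\}.
\end{align*}
\end{theorem}

\begin{theorem}[Derickx--Najman]\label{thm:main}
The levels $N\in S_{CM}$ at which $X_0(N)$ has a non-cuspidal sporadic point are $15$, $17$, $21$ and $37$.
\end{theorem}

The proof of Theorem \ref{thm:CM} in \cite{DN} starts from a theorem of Kadets and Vogt, which produces a map from $X_0(N)$ to a curve of small genus. The possible maps are then excluded one type at a time. This uses the classification of the automorphisms of $X_0(N)$, modular symbols, and quadratic forms giving the degrees of maps to elliptic curves. We start from the same theorem, but observe that every such map bounds $\#X_0(N)(\F_{p^2})$ by the same quantity (Proposition \ref{prop:count}). The supersingular points exceed this bound at all but a few levels, and those levels are quickly dealt with.

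For Theorem \ref{thm:main} one must exclude cubic points at seven levels, and points of degree $4$ and $5$ at level $144$. In \cite{DN} this is done by computer enumeration and sieving. The hardest case requires first determining the group $J_0(144)(\Q)$, which has order $884736$. We pass instead to quotients of $X_0(N)$ on which the class of a point is very restricted. At level $144$ we find a quotient of genus $5$ with an involution that fixes every rational divisor class. This places a point of degree $4$ or $5$ in one of three explicit pencils, and a few lines dispose of each pencil.

Several ingredients are borrowed. Counting supersingular points is due to Ogg \cite{Ogg}, and it is applied to low degree points in \cite{Jeon,DO}. Going down to a lower level is a method of \cite{NV}, also used in \cite{DN}. The class of $P-\sigma P$, for an involution $\sigma$, is the basis of the Atkin--Lehner sieve of \cite{AKMNOV}. Reading off low degree points from a small Mordell--Weil group goes back at least to \cite{GR}, and our descents are variants of the usual one \cite{Sch}.

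Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ} have recently proved that $J_0(N)(\Q)_{\mathrm{tors}}$ is always cuspidal. This gives another way to the group $J_0(144)(\Q)$, though it does not replace the sieve. We do not use their theorem.

\subsection{Data availability and reproducibility}
No code accompanies this paper. The earlier results listed in Section \ref{sec:previous} come from papers and tables on which \cite{DN} also relies, and some of them were obtained by computer. Beyond these we use the theorem of Kadets and Vogt, standard facts, classical modular equations and a few tabulated Fourier coefficients. All remaining calculations are small enough to do by hand.

\section{Previous work}\label{sec:previous}

Put $R\coloneqq\{60,70,72,80,87,94,96\}$ and $S\coloneqq S_{CM}\setminus(R\cup\{144\})$, so that $S$ has $50$ elements. We use the following results.

\medskip\noindent
\textbf{(A)} By \cite[Theorem 8.2]{CGPS}, $X_0(N)$ has no sporadic CM point if $N\in S$, and has one if $N\notin S\cup U$, where $U$ is a set of $106$ levels. Let $U_d$ be the set of $N\in U$ for which the least degree of a CM point, as computed in \cite{CGPS}, equals $d$. Then $U=U_4\cup U_6\cup U_8\cup U_{12}$ (the full lists are in \cite[Section 2]{DN}), where
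\begin{align*}
U_6&=\{140,144,180,220,252,280,288,300,348,\\
&\qquad 426,432,468,472,558,560,572,576\},\\
U_8&=\{360,420,440,504,528,600,672\},\qquad U_{12}=\{720\}.
\end{align*}
The set $U_4$ consists of $R$, of $59$ levels larger than $191$, and of
\begin{equation}\label{eq:U4}
90,105,108,110,120,126,132,138,150,152,160,168,174,188,190.
\end{equation}

\noindent
\textbf{(B)} We have $\min\delta(X_0(N))\leq2$ for $N\in S$ \cite{Bars}. We have $\min\delta(X_0(N))>4$ for $N>191$ and for the levels \eqref{eq:U4} \cite{Bars,Jeon,DO,HJ}.

\medskip\noindent
\textbf{(C)} The $\Q$-gonality of $X_0(N)$ is $4$ for $N\in R$, is $6$ for $N=144$, and exceeds $6$ for $N=110,126,140,150,180$ \cite{NO}. (The corrections in \cite{Orl} concern other levels.)

\medskip\noindent
\textbf{(D)} The group $J_0(N)(\Q)$ is finite for $N\in R\cup\{110,126,140,144,150,180\}$ \cite[Theorem 3.1]{DEHMZ}.

\medskip\noindent
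\textbf{(E)} If $X_0(N)$ has positive genus, then $X_0(N)(\Q)$ is finite. It contains a non-cuspidal point exactly when $N=11,14,15,17,19,21,27,37,43,67,163$ \cite{Maz78,Ken}. For $N\in R$ every quadratic point of $X_0(N)$ is a cusp: see \cite{NV} for $60,94$, \cite{NN} for $70,87,96$, \cite{OS} for $72$, and \cite{AKMNOV} for $80$.

\medskip\noindent
\textbf{(F)} An elliptic curve of positive rank whose conductor divides $360$ or $420$ has conductor $210$, $360$ or $420$. Its modular degree is at least $16$ in the first case and exceeds $8$ in the other two \cite{LMFDB}.

\section{Tools}

\subsection{Counting points}
For $d\geq1$ put $m=\lceil d/2\rceil-1$ and
\[\gamma(d)\coloneqq\max\left(1+\tfrac{d(d-1)}2,\ 3m(m-1)+m(3d-1-6m)\right).\]
This function is increasing. It equals $1+d(d-1)/2$ for $d\leq6$, and $\gamma(8)=33$, $\gamma(12)=85$.

\begin{theorem}[{\cite[Theorem 1.3]{KV}}]\label{thm:KV}
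If $\min\delta(X)=d$ and $g(X)>\gamma(d)$, then there is a morphism $\phi\colon X\to Y$ of degree at least $2$ with $d=\deg\phi\cdot\min\delta(Y)$.
\end{theorem}

\begin{proposition}\label{prop:count}
Let $X$ have good reduction at $p$, and let $d\leq\min(12,2p+4)$. Suppose that $\min\delta(X)\leq d$ and $g(X)>\gamma(d)$. Then
\begin{equation}\label{eq:count1}
\#X(\F_{p^2})\leq d(p+1)^2.
\end{equation}
If in addition $d\leq8$, $p\geq5$, and $X$ has no map of degree at most $d$ onto an elliptic curve of positive rank, then
\begin{equation}\label{eq:count2}
\#X(\F_{p^2})\leq d(p^2+1).
\end{equation}
\end{proposition}

\begin{proof}
Applying Theorem \ref{thm:KV} repeatedly, we obtain $\phi\colon X\to Y$ of degree $n\geq2$ such that $e\coloneqq\min\delta(Y)$ satisfies $ne\leq d$ and $g(Y)\leq\gamma(e)$. As $e\leq6$, we have $\gamma(e)=1+e(e-1)/2$.

The special fibre of $X$ at $p$ defines a valuation on $\Q(X)$. Its restriction to $\Q(Y)$ has a residue field of index at most $n$ in $\F_p(X)$. This residue field is the function field of a component of the special fibre of a model of $Y$, so it has genus at most $g(Y)$. The Weil bound now gives
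\[\#X(\F_{p^2})\leq n\bigl(p^2+1+2p\,g(Y)\bigr)\leq d\left(\frac{(p+1)^2}{e}+p(e-1)\right).\]
The last bracket is at most $(p+1)^2$, because $e\leq p+2$. It is at most $p^2+1$ if $2\leq e\leq4$ and $p\geq5$. Finally, if $e=1$, then the additional hypothesis forces $g(Y)=0$.
\end{proof}

Let $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$. For $p\nmid N$, Ogg \cite{Ogg} showed that
\begin{equation}\label{eq:ogg}
X_0(N)(\F_{p^2})\text{ contains at least }(p-1)\psi(N)/12\text{ supersingular points.}
\end{equation}

\subsection{Divisors}
We identify a closed point with the corresponding divisor, and write $J_X$ for the Jacobian of $X$. The following facts are standard.

\begin{enumerate}
\item[(T1)] If an abelian variety $A$ has good reduction at $p$, then the kernel of $A(\Q)_{\mathrm{tors}}\to A(\F_p)$ is trivial for odd $p$, and is killed by $2$ for $p=2$.
\item[(T2)] On a hyperelliptic curve of genus $g\geq2$, the linear system $|g^1_2+W|$ has the point $W$ as a base point. If $g\geq3$, no other divisor of degree $3$ moves.
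\item[(T3)] The parity of the degree of a real divisor on a connected component of $X(\R)$ depends only on the class of the divisor.
\end{enumerate}

\subsection{Modular equations}
Write $q=e^{2\pi i\tau}$ and $\eta_k=\eta(k\tau)$. By Ligozat's criterion \cite{Lig}, a product $\prod_{k\mid N}\eta_k^{r_k}$ with $\sum r_k=0$ lies in $\Q(X_0(N))$ if $24$ divides $\sum kr_k$ and $\sum(N/k)r_k$, and $\prod k^{r_k}$ is a square. Such a function has zeros and poles only at cusps. Every eta quotient that we use on a curve $X_0(N)$ satisfies this criterion. Put
\[\lambda_k=16\,\eta_k^8\eta_{4k}^{16}/\eta_{2k}^{24},\qquad\text{so that}\qquad 1-\lambda_k=\eta_k^{16}\eta_{4k}^{8}/\eta_{2k}^{24}.\]
We need four classical identities.

The first is Legendre's equation \cite[Chapter 19, Entry 5]{Ber3}:
\begin{equation}\label{eq:deg3}
(\lambda_k\lambda_{3k})^{1/4}+\bigl((1-\lambda_k)(1-\lambda_{3k})\bigr)^{1/4}=1.
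\end{equation}
Multiplying Ramanujan's two formulas for the multiplier of degree $5$ \cite[Chapter 19, Entry 13]{Ber3} gives
\begin{equation}\label{eq:deg5}
(A+B-AB)(A+B-1)=5AB,\quad A=\Bigl(\frac{\lambda_{10}}{\lambda_2}\Bigr)^{1/4},\ B=\Bigl(\frac{1-\lambda_{10}}{1-\lambda_2}\Bigr)^{1/4}.
\end{equation}
From \cite[Chapter 25]{Ber4} we take
\begin{equation}\label{eq:deg15}
a^2+5+\frac9{a^2}=b-\frac1b,\qquad a=\frac{\eta_2\eta_{10}}{\eta_6\eta_{30}},\quad b=\Bigl(\frac{\eta_6\eta_{10}}{\eta_2\eta_{30}}\Bigr)^3.
\end{equation}
Finally, let $\vartheta(\tau)=\sum_{n\in\Z}q^{n^2}$, $x=\vartheta(2\tau)/\vartheta(18\tau)-1$ and $y=\vartheta(6\tau)^2/\vartheta(18\tau)^2$. By \cite[Chapter 20, Entry 1, and Chapter 19, Section 5]{Ber3},
\begin{equation}\label{eq:36}
y^2=x^3+1,\quad \lambda_6=\frac{(y-1)(y+3)^3}{16y^3},\quad 1-\lambda_6=\frac{(y+1)(3-y)^3}{16y^3}.
\end{equation}

As functions of $2\tau$, these $x$ and $y$ identify $X_0(36)$ with the elliptic curve $E\colon y^2=x^3+1$. The cusps are the points with $y\in\{0,\pm1,\pm3,\infty\}$. The eta quotients $\sqrt{\lambda_6}$ and $\sqrt{1-\lambda_6}$ have levels $24$ and $48$. Comparing degrees, we get
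\begin{equation}\label{eq:144}
\begin{gathered}
\Q(X_0(72))=\Q(E)(u),\qquad \Q(X_0(144))=\Q(E)(u,v),\\
u^2=y(y-1)(y+3),\qquad v^2=y(y+1)(3-y).
\end{gathered}
\end{equation}
The substitution $y\mapsto-y$ exchanges $u^2$ and $v^2$, so $\Q(E)(v)$ is a second copy of $\Q(X_0(72))$.

\section{Sporadic CM points}

For $N\in R\cup\{144\}$, the least degree of a CM point equals the gonality, by (A) and (C). So no CM point is sporadic at these levels. To prove Theorem \ref{thm:CM}, it remains to show that $\min\delta(X_0(N))>d$ for all other $N\in U_d$.

\subsection{Degree 4}
For $N\in U_4\setminus R$ the required inequality is part of (B).

\subsection{Degree 6}

\begin{proposition}
If $N\in U_6\setminus\{144\}$, then $\min\delta(X_0(N))>6$.
\end{proposition}

\begin{proof}
Each of $140,180,220,252,280,300,560$ is divisible by some $n$ in the set $\{110,126,140,150,180\}$. Infinitely many points of degree $d$ on $X_0(N)$ would push forward to infinitely many effective divisors of degree $d$ on $X_0(n)$. Two of them would be linearly equivalent by (D), and then $d>6$ by (C).

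The other nine levels are prime to $5$ and have genus at least $33$. By \eqref{eq:count1} it suffices to show that $\#X_0(N)(\F_{25})>216$. For $N\geq348$ we have $\psi(N)\geq720$, and \eqref{eq:ogg} gives $240$ points. For $N=288$ it gives $192$ points. There are also $32$ cusps, which are defined over $\Q(\zeta_{12})$ and hence reduce to points over $\F_{25}$.
\end{proof}

\subsection{Degrees 8 and 12}

\begin{lemma}\label{lem:ell}
For $N=360$ and $420$ there is no map of degree at most $8$ from $X_0(N)$ onto an elliptic curve of positive rank.
\end{lemma}

\begin{proof}
Let $\phi\colon X_0(N)\to E'$ be such a map. The conductor of $E'$ divides $N$. By (F) it is not $N$, so $N=420$ and the conductor is $210$. The pullback of a differential on $E'$ is then an oldform, so it has nonzero trace along one of the two degeneracy maps $\alpha\colon X_0(420)\to X_0(210)$. This $\alpha$ is the quotient by an involution $\sigma$ that fixes a cusp, and $\phi+\phi\sigma=\phi'\alpha$ with $\phi'$ nonconstant.

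The degree is a quadratic form, so
\[2\deg\phi'+\deg(\phi-\phi\sigma)=4\deg\phi\leq32.\]
As $\deg\phi'\geq16$ by (F), the map $\phi-\phi\sigma$ is constant, hence zero. Thus $\phi$ factors through $\alpha$ and has degree at least $32$, a contradiction.
\end{proof}

\begin{proposition}
If $d\in\{8,12\}$ and $N\in U_d$, then $\min\delta(X_0(N))>d$.
\end{proposition}

\begin{proof}
Suppose not. The table below gives contradictory bounds for $\#X_0(N)(\F_{p^2})$. The lower bound is \eqref{eq:ogg}, to which we add the $24$ rational cusps when $N=420$. The upper bound is \eqref{eq:count2} in the first two columns, where Lemma \ref{lem:ell} applies, and \eqref{eq:count1} in the others.
\[
\begin{array}{c|cc|ccccc|c}
N&360&420&440&504&528&600&672&720\\\hline
\text{genus}&57&85&65&81&85&97&113&121\\
\psi(N)&864&1152&864&1152&1152&1440&1536&1728\\
p&7&11&3&5&5&7&5&7\\
\text{lower bound}&432&984&144&384&384&720&512&864\\
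\text{upper bound}&400&976&128&288&288&512&288&768
\end{array}\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:CM}.

\section{Ruling out lower degree points}

For $N\in S$, a sporadic point must be rational by (B), and there is none if the genus is $0$. So (E) gives Theorem \ref{thm:main} at these levels. By (C) and (E), the rest of the theorem follows from two statements:
\begin{itemize}
\item for $N\in R$, every cubic point of $X_0(N)$ is a cusp;
\item every point of degree $4$ or $5$ on $X_0(144)$ is a cusp.
\end{itemize}
Indeed, points of degree at most $3$ on $X_0(144)$ map to such points on $X_0(72)$. Every Jacobian that occurs below has finitely many rational points, by (D).

\subsection{Cubic points at levels 60, 70 and 94}
Let $\pi_1,\pi_2$ be maps from $X_0(N)$ to a hyperelliptic curve of genus at least $3$, and let $P$ be a cubic point. Each $\pi_{i*}P$ is a multiple of a closed point, so (T2) shows that
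\begin{equation}\label{eq:rigid}
\pi_{1*}P\sim\pi_{2*}P\quad\Longrightarrow\quad\pi_{1*}P=\pi_{2*}P.
\end{equation}
We obtain such equivalences from the Deligne--Rapoport model \cite{DR}. For $p\nmid n$, the reduction of $X_0(np)$ at $p$ is a union of two copies of $X_0(n)_{\F_p}$. On these copies the two degeneracy maps to $X_0(n)$ restrict to $(1,\mathrm{Frob})$ and $(\mathrm{Frob},1)$.

\begin{proposition}
The curves $X_0(70)$ and $X_0(94)$ have no non-cuspidal cubic points.
\end{proposition}

\begin{proof}
Let $n\in\{35,47\}$, so that $X_0(n)$ is hyperelliptic of genus $3$ or $4$. Let $\alpha,\beta\colon X_0(2n)\to X_0(n)$ be the degeneracy maps, and let $P$ be a non-cuspidal cubic point. Frobenius fixes every closed point, so $\alpha_*P$ and $\beta_*P$ have the same reduction modulo $2$. By (T1), the class $\epsilon=[\alpha_*P-\beta_*P]$ is killed by $2$. We claim that $\epsilon=0$. For $n=47$ this is clear, since $J_0(47)(\Q)\simeq\Z/23\Z$ \cite{Maz77}.

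Let $n=35$. Every component of $X_0(70)(\R)$ contains a cusp, because the axis of a reflection in $\mathrm{GL}_2(\Z)$ has rational endpoints. Since $\alpha$ and $\beta$ agree on the cusps, they agree on real components. So $\epsilon$ has even degree on each component of $X_0(35)(\R)$.

The curve $X_0(35)$ is $y^2=(x^2+x-1)(x^6-5x^5-9x^3-5x-1)$ \cite{BN}, and both factors are irreducible. With $\varphi=(1+\sqrt5)/2$, the right side equals $(x+\varphi)(x+\bar\varphi)c\bar c$, where
\[c=x^3-(1+3\varphi)x^2+(2+\varphi)x-(1+2\varphi)\equiv(x+\bar\varphi)^3\pmod 2.\]
Hence there are three rational classes of order $2$, given by the zeros of
\[x^2+x-1,\qquad (x+\varphi)c,\qquad (x+\bar\varphi)c.\]
The first two reduce modulo $2$ to the difference of the two Weierstrass points above $x^2+x+1=0$, which is nonzero. The real Weierstrass points have $x\approx-1.62,-0.19,0.62,5.32$, and one real component lies above $[-0.19,0.62]$. The third polynomial has real zeros $0.62$ and $5.32$, so its class has odd degree on that component. By (T3), this proves the claim.

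Now $\alpha_*P=\beta_*P$ by \eqref{eq:rigid}. Let $P_1,P_2,P_3$ be the geometric points of $P$. The $\alpha(P_i)$ are distinct by (E), so $\beta(P_i)=\alpha(P_{\rho(i)})$ for a unique permutation $\rho$. It commutes with the transitive Galois action, so $\rho^3=1$. Three isogenies of degree $2$ therefore compose to an endomorphism of degree $8$, and $P$ is a CM point. But CM points at these levels have degree at least $4$, by (A).
\end{proof}

\begin{proposition}
The curve $X_0(60)$ has no non-cuspidal cubic points.
\end{proposition}

\begin{proof}
With $a,b$ as in \eqref{eq:deg15} and $z=a^2(b+1/b)$, we get a map $\pi$ from $X_0(60)$ to the hyperelliptic curve of genus $3$
\[Y\colon z^2=(a^4+5a^2+9)^2+4a^4.\]
Let $\sigma(a,z)=(-a,z)$. Its fixed points are the points with $a=0$ or $\infty$. Their preimages are exactly the cusps, because $a^2$ comes from a function on $X_0(15)$ with order $\pm1$ at all four cusps.

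Put $s=a^2+5+9/a^2$ and $z_\pm=z(a\pm3/a)/a^2$. These functions map $Y$ to the elliptic curves $z_\pm^2=(s^2+4)(s-5\pm6)$. The pulled back differentials $2(a^2\mp3)\,da/z$ span the $(-1)$-eigenspace of $\sigma$. So $A\coloneqq(1-\sigma)J_Y$ is isogenous to the product of the two curves, and has good reduction at $3$.

The morphism $\phi\colon X_0(60)\to A$, $Q\mapsto[\pi Q-\sigma\pi Q]$, vanishes at the cusps. The Deligne--Rapoport model over $\Z_3$ is regular, so $\phi$ extends to it \cite[Corollary 8.4/6]{BLR}. The components of the special fibre are copies of the elliptic curve $X_0(20)_{\F_3}$. This curve has six rational points, all of them cusps, so each of its closed points is linearly equivalent to a combination of cusps. Hence $[\pi_*P-\sigma\pi_*P]$ reduces to zero for every closed point $P$, and it is zero by (T1).

If $P$ is cubic, then $\sigma$ preserves $\pi_*P$ by \eqref{eq:rigid}. This divisor has odd degree, so it contains a fixed point of $\sigma$. Thus $P$ is a cusp.
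\end{proof}

\subsection{Cubic points at levels 72, 80 and 96}
Consider the hyperelliptic curves
\begin{align*}
H_{72}&\colon z^2=x(x^3-8)(x^3+1),\\
H_{80}&\colon z^2=x(x^4-8x^3-2x^2-8x+1),\\
H_{96}&\colon z^2=x(x^2-1)(x^4-8x^3+2x^2+8x+1).
\end{align*}
The two quartics are irreducible.

\begin{lemma}\label{lem:maps}
For $N=72,80,96$ there is a nonconstant map $X_0(N)\to H_N$ under which only cusps map to rational Weierstrass points.
\end{lemma}

\begin{proof}
Let $N=72$. The automorphism $(x,y)\mapsto\bigl(\frac{-2x}{1+y},\frac{3-y}{1+y}\bigr)$ of $E$ permutes the cusps. It sends $y(y-1)(y+3)$ to $4x^3(x^3-8)/(1+y)^4$. So \eqref{eq:144} gives the model
\begin{equation}\label{eq:72}
X_0(72)\colon\quad y^2=x^3+1,\quad w^2=x(x^3-8),
\end{equation}
and we take $z=yw$. The points with $x=0,2,-1,\infty$ are cusps.

Let $N=80$. In the notation of \eqref{eq:deg5}, put $\xi=\eta_2\eta_{40}/(\eta_8\eta_{10})$ and $x=A/B=\xi^2$. Then \eqref{eq:deg5} reads $x(1+x)B^2-(1-x)^2B+(1+x)=0$. Its discriminant $x^4-8x^3-2x^2-8x+1$ is therefore a square in $\Q(X_0(80))$, as is $x$. The zeros and poles of $\xi$ are cusps.

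Let $N=96$. Put $e_k=\eta_k\eta_{3k}$ and
\[a=2e_4e_{16}^2/e_8^3,\quad b=e_2^2e_8/e_4^3,\quad c=e_4^2e_{16}/e_8^3,\quad d=2e_2e_8^2/e_4^3.\]
Then $(cd)^2=2ab$, and \eqref{eq:deg3} gives $a^2+c^2=b^2+d^2=1$. Hence $(a+b)^2=1+(ab)^2$. For $x=a+b+ab$ it follows that
\[x-1/x=2ab=(cd)^2,\qquad 4(a-b)^2=(x-1/x)^2-8(x-1/x)+4.\]
We take $z=2x^2cd(a-b)$. The points with $x=0,\pm1,\infty$ are zeros or poles of $cd$, so they are cusps.
\end{proof}

\begin{proposition}
For $N=72,80,96$, every effective divisor of degree $3$ on $H_N$ contains a rational Weierstrass point. Hence $X_0(N)$ has no non-cuspidal cubic points.
\end{proposition}

\begin{proof}
Let $J$ be the Jacobian of $H_N$. We first bound $\#J(\Q)$.

The curve $H_{80}$ has $2$ points over $\F_3$ and $18$ over $\F_9$, so its Jacobian has $8$ points over $\F_3$. The newforms of level dividing $96$ have $a_5=\pm2$, so $\#J_0(96)(\F_5)$ is a power of $2$. Thus $J(\Q)$ is a $2$-group for $N=80,96$. The real components of $H_N$ lie above the intervals
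\[[0,0.12],\ [8.35,\infty]\qquad\text{and}\qquad[-1,-0.77],\ [-0.13,0],\ [1,1.30],\ [7.60,\infty],\]
respectively, with rounded endpoints. Each contains exactly one rational Weierstrass point, and differences of these points generate $J(\Q)[2]$. By (T3), no point of order $2$ lies in $2J(\Q)$. So $J(\Q)=J(\Q)[2]$, which has order $2$ for $N=80$ and order $8$ for $N=96$.

Let $N=72$. The elliptic factors of $J_0(72)$ have conductors $24,24,36,36,72$. The two equations \eqref{eq:72} account for conductor $36$, and the other factors have $a_7=0$. So the Frobenius $F$ at $7$ satisfies $F^2=-7$ on $J$. All Weierstrass points are defined over $\F_7$, so $F=1+2\nu$ for an endomorphism $\nu$. Then $4=-(\nu+1)(F-1)$. Hence $4$ kills $J(\F_7)$, and so also $J(\Q)$.

The group $J(\Q)[2]$ has order $16$. Evaluating $x$, $x-2$ and $x+1$ on divisors gives the descent homomorphism $J(\Q)\to(\Q^\times/\Q^{\times2})^3$ \cite{Sch}. It sends the $2$-torsion classes given by the factors $x$, $x-2$, $x^2+2x+4$ to
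\[(-2,-2,1),\qquad(2,6,3),\qquad(1,3,3),\]
which are independent. Its kernel on $J(\Q)[2]$ therefore has order at most $2$. This kernel contains $2J(\Q)$, so $\#J(\Q)\leq32$.

The curve $H_{72}$ has six quadratic points $Q$ that are not fibres of $x$. Two are the Weierstrass points above $x^2+2x+4=0$ and $x^2-x+1=0$. The other four are given by $z=\pm2(x^3+1)$ and $(x^2+2)(x^2-4x-2)=0$.

Now let $W,W',W''$ run over distinct rational Weierstrass points, and consider the divisors
\[W+g^1_2,\qquad W+W'+W'',\qquad\text{and, if }N=72,\quad W+Q.\]
They are pairwise inequivalent by (T2). Their number is $2$, $8$ and $4+4+24=32$ for $N=80$, $96$ and $72$. So they represent all rational classes of degree $3$, and (T2) gives the first assertion. The second follows from Lemma \ref{lem:maps}.
\end{proof}

\subsection{Cubic points at level 87}
Let $x=q^{-1}+q^2+q^3+q^4+2q^5+\cdots$ generate the function field of $X_0(87)/\langle w_3,w_{29}\rangle$. The curves $C_1=X_0(87)/w_{29}$ and $C_2=X_0(87)/w_{87}$ have genus $2$, and carry the cusp forms
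\[q^2+q^4-2q^5+q^6-2q^7-2q^8+\cdots,\qquad q^2-q^3-2q^4-q^6+2q^7+q^8+\cdots.\]
As in \cite{Has}, let $y_1,y_2$ be the quotients of $q\,dx/dq$ by these forms. Comparing coefficients gives $C_i\colon y_i^2=f_i$, where
\begin{align*}
f_1&=(x^3-x-3)^2-12(x^2+x+1)=g_1g_2,\\
f_2&=(x^3+x^2+3x)^2+4(x^2+x+2)=(x^3+x^2+x+2)^2+4(x^2+1)^2,
\end{align*}
with $g_1=x^3-2x^2-x-1$ and $g_2=x^3+2x^2+3x+3$. The polynomials $g_1,g_2,f_2$ are irreducible.

\begin{proposition}
The curve $X_0(87)$ has no cubic points.
\end{proposition}

\begin{proof}
The functions $z_1=(y_1-x^3+x+3)/2$ and $z_2=(y_2-x^3-x^2-3x)/2$ give models that are smooth at $2$:
\[z_1^2+(x^3-x-3)z_1=-3(x^2+x+1),\qquad z_2^2+(x^3+x^2+3x)z_2=x^2+x+2.\]
Over $\F_2$ and $\F_4$, the first has $2$ and $10$ points and the second has $5$ and $7$. So the Jacobians have $5$ and $14$ points over $\F_2$. Neither has a rational point of order $2$, as $f_i$ has no quadratic factor. By (T1), $J_{C_i}(\Q)$ is generated by $\infty_+-\infty_-$, of order $n=5$ or $n=7$ respectively. Here $\infty_+$ denotes the triple pole of $z_i$.

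Let $P$ be a cubic point. The maps $X_0(87)\to C_i\to\PP^1$ are double covers, so $x(P)$ has degree $3$. Let $m=x^3+c_2x^2+c_1x+c_0$ be its minimal polynomial. The image of $P$ on $C_i$ lies in a pencil $|(3-k)\infty_++k\infty_-|$ with $k\in\Z/n\Z$. We have $k\neq1,2$ by (T2). The hyperelliptic involution replaces $k$ by $3-k$ and does not change $m$. This leaves $k=0,4$ on $C_1$ and $k=0,-1,5$ on $C_2$, the last value in each list being the only one fixed by the involution.

We list the members of these five pencils that avoid $\infty_\pm$, in the same order. The parameters $s,t$ are rational.
\[
\begin{array}{c|l|l}
&\text{member of the pencil}&(c_2,\ c_1,\ c_0)\\\hline
C_1&z_1=3/s&(s,\ s-1,\ s-3+3/s)\\
C_1&y_1/g_2\text{ constant}&(s,\ s+1,\ s+1)\\\hline
C_2&z_2=t&(1-1/t,\ 3-1/t,\ t-2/t)\\
C_2&(x-t)z_2=1&(1-t+1/t,\ 1-t,\ 1/t-2t)\\
C_2&y_2+x^3+x^2+x+2=2t(x^2+1)&(1-t+1/t,\ 1,\ 2-t+1/t)
\end{array}
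\]
In the second row, $m$ is a linear combination of $g_1$ and $g_2$. In the fourth we use that $z_2$ and $xz_2-1$ span $L(4\infty_+-\infty_-)$. In the fifth, the hyperelliptic involution replaces $t$ by $-1/t$.

The first two rows give $c_1-c_2=\pm1$. The last three give $c_1-c_2=2$, $-1/t$ and $t-1/t$. So only the fourth row is possible, with $t=\pm1$, and then $(c_2,c_1,c_0)$ is $(1,0,-1)$ or $(1,2,1)$. But for $c_2=1$ the first two rows give $(1,0,1)$ and $(1,2,2)$.
\end{proof}

\subsection{Degree 4 and 5 points on $X_0(144)$}
We use the model \eqref{eq:144}. The function $w=uv/(xy)$ defines a quotient of genus $5$,
\[Y\colon\quad y^2=x^3+1,\qquad w^2=h\coloneqq x(8-x^3).\]
Let $\sigma$ be the involution $w\mapsto-w$, so that $Y/\sigma=E$.

The group $E(\Q)$ is cyclic of order $6$. Its elements are $G_0=O$ and the multiples
\[G_1=(2,3),\quad G_2=(0,1),\quad G_3=(-1,0),\quad G_4=(0,-1),\quad G_5=(2,-3)\]
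of $G_1$. Let $Q_\pm$ be the quadratic point given by $x^2+2x+4=0$, $y=\pm3$. The two geometric points of $Q_+$ add up to $G_5$. The branch divisor of $Y\to E$ is
\[B=G_1+G_2+G_4+G_5+Q_++Q_-,\qquad\text{and}\qquad\dv h=B-8O.\]

\begin{lemma}\label{lem:invariant}
Every divisor $D$ on $Y$ satisfies $D\sim\sigma D$.
\end{lemma}

\begin{proof}
As $\sigma$ has a rational fixed point, the classes $[D-\sigma D]$ form a finite group of rational points on $(1-\sigma)J_Y$. This abelian variety is isogenous to the product of the Jacobians of $w^2=h$ and $z^2=h(x^3+1)$. The first has $4$ points over $\F_7$. The second is a quadratic twist of the Jacobian of $H_{72}$, so it has $8^3$. The group is therefore a $2$-group, and it suffices to show that $2\Delta\sim0$ implies $\Delta\sim0$ for $\Delta=D-\sigma D$.

Let $2\Delta=\dv f$. Then $ff^\sigma$ is a constant. Evaluating at a rational fixed point shows that it is a square, so we may assume $ff^\sigma=1$. By Hilbert's Theorem 90, $f=\theta^\sigma/\theta$ for some $\theta\in\Q(Y)^\times$. The norm $g=\theta\theta^\sigma\in\Q(E)$ has divisor $2(\Delta+\dv\theta)$ on $Y$. In particular, $g$ has even order on $E$ outside $B$.

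Put $k=(y-3)(y+1)$, so that $\dv k=G_1+Q_++3G_4-6O$. Multiplying $g$ by $h$, $k$, $x$, $x-2$ as needed, we can make its order even at $Q_-$, $Q_+$, $G_4$, $G_5$ in turn. The orders at $G_1$ and $G_2$ then have the same parity. They are even, because $G_3\notin2E(\Q)$. The divisor is now twice a divisor whose class lies in $E(\Q)[2]$, and $\dv(x+1)=2G_3-2O$. Hence, modulo squares,
\[g\equiv c\,(-h)^{i_0}(x+1)^{i_1}x^{i_2}(x-2)^{i_3}k^{i_4},\qquad c\in\Q^\times,\quad i_j\in\{0,1\}.\]

For a point $r$ of $B$, let $\partial_r(g)\in\Q(r)^\times/\Q(r)^{\times2}$ be the value of $g\cdot(-h)^{-\ord_rg}$ at $r$. This homomorphism kills norms from $\Q(Y)$. Indeed, $-h$ is the norm of the uniformizer $w$, and the norm of a unit at a ramified point takes a square value. Identifying the residue field of $Q_+$ with $\Q(\sqrt{-3})$ by $x=-1+\sqrt{-3}$, we find
\[
\begin{array}{c|cccc}
&x+1&x&x-2&k\\\hline
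\partial_{G_2}&1&-2&-2&-1\\
\partial_{G_1}&3&2&6&3\\
\partial_{Q_+}&\sqrt{-3}&2&-2\sqrt{-3}&3
\end{array}
\]
Dividing by the first row removes $c$. Since $g$ is a norm, we conclude that
\[\sqrt{-3}^{\,i_1+i_3}(-1)^{i_2}\in\Q(\sqrt{-3})^{\times2},\qquad 3^{i_1+i_3+i_4}(-1)^{i_2+i_3+i_4}\in\Q^{\times2}.\]
The first condition gives $i_2=0$ and $i_1=i_3$. The second then gives $i_4=0$ and $i_3=0$. So $g$ is a constant times a square in $\Q(Y)$, and $\Delta\sim0$.
\end{proof}

By \eqref{eq:36} and the duplication formula, the function $\lambda\coloneqq\lambda_6$ on $E$ satisfies
\begin{equation}\label{eq:dup}
2\lambda-1=y\circ[2].
\end{equation}
So translation by $G_3$ fixes $\lambda$, and negation exchanges $\lambda$ and $1-\lambda$. Both therefore lift to automorphisms of $X_0(144)$ that preserve the cusps. In the rest of this section, $x,y,u,v,w,\lambda$ also denote the values of these functions at a point $P$.

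\begin{lemma}\label{lem:pencils}
Let $P$ be a non-cuspidal point of degree $4$ or $5$ on $X_0(144)$, with residue field $K$. Then $K=\Q(x,y)$. After moving $P$ by one of the automorphisms above, or by a composite of them, there is a $t\in\Q^\times$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $\deg P=5$ and $w=t(y-3)$;
\item[(b)] $\deg P=4$ and $w=tx(x-2)$;
\item[(c)] $\deg P=4$ and $w=t(2y+x^2+2x-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K_0=\Q(x,y)$. The fields $K_0(u)$ and $K_0(v)$ are residue fields of non-cuspidal points on $X_0(72)$. So they have degree at least $4$, and both equal $K$. Hence $uv\in K_0$, and $w\in K_0^\times$. The image $P'$ of $P$ on $Y$ therefore has degree $e\coloneqq[K_0:\Q]\leq5$, and $P'\neq\sigma P'$.

By Lemma \ref{lem:invariant} there is a function $f$ with divisor $P'-\sigma P'$. As before, we may assume $ff^\sigma=1$. The function $\chi=(1+f)/(1-f)$ has degree $e$, takes the value $1$ at $P'$, and satisfies $\chi^\sigma=-\chi$. So $\chi=w/g$ with $g\in\Q(E)$, and $w=g$ at $P$.

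The function $\chi^2=h/g^2$ has degree $e$ on $E$, and has odd order exactly at the eight geometric points of $B$. Hence $2e\geq8$, which gives $K_0=K$. Replacing $\chi$ by $1/\chi$ if necessary, we have
\[\dv\chi^2=B_1-B_2-2A,\qquad\dv g=B_2+A-4O.\]
Here $B=B_1+B_2$, $\deg B_2=8-e$, and $A$ is effective of degree $e-4$ and disjoint from $B_1$.

Let $e=5$. If $B_2$ consists of three rational points, then $A$ is the fourth rational point of $B$, which lies in $B_1$. So after a negation we may assume $B_2=G_i+Q_+$, and then $A=G_{1-i}$, with indices modulo $6$. For $i=2,5$ this point again lies in $B_1$. Translation by $G_3$ preserves $Q_+$ and exchanges the cases $i=1$ and $i=4$. For $i=1$ we get $g=t(y-3)$.

Let $e=4$. Inverting $\chi$ exchanges $B_1$ and $B_2$, so we may assume that $B_2$ does not contain $Q_-$. The points of $B_2$ add up to $O$, so $B_2$ is $G_1+G_2+G_4+G_5$ or $G_2+G_5+Q_+$. These give (b) and (c).
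\end{proof}

\begin{proposition}
Every point of degree $4$ or $5$ on $X_0(144)$ is a cusp.
\end{proposition}

\begin{proof}
We exclude the three cases of Lemma \ref{lem:pencils}. Recall that $x\in\{-1,0,2\}$ at every affine rational point of $E$.

(a) From $w^2=x(9-y^2)$ we get $x=t^2(3-y)/(3+y)$. So $K=\Q(y)$, and the minimal polynomial of $y$ is
\[F(T)=(T^2-1)(T+3)^3+t^6(T-3)^3.\]
The norm of $u^2=y(y-1)(y+3)$ is $-F(0)F(1)F(-3)=6^6t^{12}(1+t^6)$. Hence $1+t^6$ is a square, and $t^2\in\{-1,0,2\}$. This is impossible.

(b) Here $t^2x(x-2)=-(x^2+2x+4)$. So $L=\Q(x)$ is a quadratic field containing $w$, and $K=L(y)$. The nontrivial automorphism of $K/L$ sends $y$ to $-y$, and hence $u^2$ to $v^2$. Therefore $\mathrm{N}_{K/L}(u)=\pm uv=\pm xyw$. This forces $y\in L$, a contradiction.

(c) Put $n=x^2+2x-2$, so that $w^2=4y^2-n^2$. From $2y+n=w/t$ we get $2y-n=tw$. Hence $s=w/(2y)$ and $\kappa=n/y$ are rational, with $\kappa^2+4s^2=4$ and $s\neq0$. The element $a=y/(x+1)$ satisfies
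\[a^2+3=(x+1)+\frac3{x+1},\qquad\kappa a=(x+1)-\frac3{x+1}.\]
So $K=\Q(a)$ and $a^4+(6-\kappa^2)a^2-3=0$. This quartic has two real and two non-real roots. In particular, $K$ is not biquadratic.

On the other hand, $x\circ[2]=-w^2/(4y^2)=-s^2$ at $P$, so \eqref{eq:dup} gives $4\lambda(1-\lambda)=s^6$. Thus $1+s^3$ and $1-s^3$ are the squares of the elements $\sqrt\lambda\pm\sqrt{1-\lambda}$ of $K$. As $K$ is not biquadratic, one of $1+s^3$, $1-s^3$, $1-s^6$ is a rational square. So one of $s,-s,-s^2$ lies in $\{-1,0,2\}$. Since $0<|s|\leq1$, we get $s=\pm1$ and $\kappa=0$. Then $K$ contains $\sqrt2$ and $x=-1\pm\sqrt3$, so it is biquadratic after all.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
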